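\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Local universality via self-similarity]{Local universality for roots of Kac polynomials via self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michelen and Yakir proved that, for a Kac polynomial with i.i.d.\ centered coefficients of finite variance, the correlation measures of the roots at scale $1/n$ around a non-real point of the unit circle converge to those of a Gaussian analytic function. We give a simpler proof under the same hypotheses. The main difficulty is to bound the moments of the local root count. We do this by evaluating the polynomial at one point outside the circle, where it is a lacunary sum of independent copies of a shorter Kac polynomial. A counting argument then replaces both Esseen's inequality and the Littlewood--Offord lemma, and gives an exponential tail for the root count, uniformly in the degree.
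\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $\xi_0,\xi_1,\ldots$ be i.i.d.\ real or complex random variables with
\begin{equation}\label{eq:moments}
\E[\xi_0]=0 \qquad\text{and}\qquad \E[|\xi_0|^2]=1\,,
\end{equation}
and let $f_n(z)=\sum_{r=0}^n \xi_r z^r$ be the associated Kac polynomial. A typical root of $f_n$ lies within $O(1/n)$ of the unit circle~\cite{IZ}. To look at the roots on this scale, fix $\theta\in(0,\pi)$, write $\zeta_0=e^{i\theta}$, and define
\[
F_n(z)=\frac{1}{\sqrt n}\, f_n\Big(\zeta_0\Big(1+\frac zn\Big)\Big)=\frac1{\sqrt n}\sum_{r=0}^n \xi_r\,\zeta_0^r\Big(1+\frac zn\Big)^r .
\]
Local universality is the assertion that the correlations between the zeros of $F_n$ forget the law of $\xi_0$ as $n\to\infty$.

\subsection{Local universality result}
The limit is described by the random entire function
\[
G(z)=\int_0^1 e^{zt}\,{\rm d}B_\C(t)\,,
\]
where $B_\C$ is a complex Brownian motion with $\E[|B_\C(1)|^2]=1$. It is the centered Gaussian process with
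\begin{equation}\label{eq:kernel}
\E\big[G(z)\overline{G(w)}\big]=K(z,w):=\int_0^1 e^{(z+\overline w)t}\,{\rm d}t\,,\qquad \E\big[G(z)G(w)\big]=0\,.
\end{equation}
Write $\cZ_g$ for the multiset of zeros of an entire function $g$. Since $\xi_0$ may have an atom at $0$, we need a convention for $g\equiv0$, and we take $\cZ_0=\emptyset$. Let $(\cZ_g)^k_{\neq}$ be the multiset of $k$-tuples of pairwise distinct points of $\cZ_g$.\footnote{The proof is the same if two copies of a multiple zero are regarded as distinct.}

\begin{theorem}[Michelen--Yakir~\cite{MY}]\label{thm:main}
Assume~\eqref{eq:moments}. If $k\ge1$ and $\Phi:\C^k\to\mathbb{R}$ is continuous and compactly supported, then
\[
\lim_{n\to\infty}\E\bigg[\sum_{\alpha\in(\cZ_{F_n})^k_{\neq}}\Phi(\alpha)\bigg]=\E\bigg[\sum_{\alpha\in(\cZ_G)^k_{\neq}}\Phi(\alpha)\bigg]\,,
\]
and the limit is finite.
\end{theorem}
\noindent
In other words, every $k$-point measure of $\cZ_{F_n}$ converges vaguely to that of $\cZ_G$, whatever the law of $\xi_0$. The purpose of this note is to simplify the proof of this theorem.

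\subsection{Previous proofs and other related works}
Local universality was proved by Tao--Vu~\cite{TV}, Do--Nguyen--Vu~\cite{DNV} and Nguyen--Vu~\cite{NV} through an analysis of $\log|F_n|$. Those works cover many other ensembles and give rates of convergence, but they need $2+\eps$ moments. Michelen and Yakir~\cite{MY} found a much shorter route, which needs only~\eqref{eq:moments}: show that the zeros converge in distribution, and then show that the number of zeros in a fixed disk has bounded moments. We keep this plan. Its first step is standard (see also~\cite{IKM,KKM}), and Section~\ref{sec:dist} is a condensed version of the argument in~\cite{MY}.

The difficulty lies in the second step. By Jensen's formula, one has to show that $F_n$ is rarely small on a whole disk. For the $k$-th moment, \cite{MY} evaluates $F_n$ at $4k$ well-separated points, checks that the covariance matrix of these values is uniformly non-singular, and applies Esseen's Fourier-analytic inequality~\cite{Esseen} in dimension $4k$. This deals with values below $n^{-1/2}$. Values between $n^{-1/2}$ and $1$ are then handled by the Littlewood--Offord lemma and a dyadic decomposition.

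We use none of these steps. Instead we rely on the self-similarity of Kac polynomials. Cutting the coefficients into $m$ blocks of length $\ell+1$ gives
\[
f_n(u)=\sum_{j=0}^{m-1} \big(u^{\ell+1}\big)^j f_{\ell,j}(u)+\text{(leftover terms)}\,,
\]
where the $f_{\ell,j}$ are independent copies of $f_\ell$. At $u=\zeta_0(1+2/\ell)$ the weights $(u^{\ell+1})^j$ grow geometrically, and each block is a copy of $\sqrt\ell\,F_\ell(2)$, which the first step shows to be non-degenerate. Such a sum is small with probability at most $e^{-cm}$, for the same reason that distinct ternary expansions represent distinct integers. In the rescaled variable, $u$ is at distance $O(m)$ from the origin. So Jensen's formula, centered at this one point, bounds the root count by $O(m)$ with probability $1-O(e^{-cm})$. This controls all moments at once.

Small-ball bounds for lacunary sums are well known in this subject. Claim~\ref{claim:lacunary} below is a variant of \cite[Lemma~9.2]{TV} and \cite[Lemma~4.2]{DNV}, and such bounds have been combined with Jensen's formula before, for example in~\cite{DNV}. There they are applied to individual coefficients. As one coefficient enters $F_n$ with a factor $n^{-1/2}$, doing so here would cost an additive $\log n$ in the root count. Our contribution is to apply the bound to blocks, which removes this loss.

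\section{Proof of Theorem~\ref{thm:main}}
\noindent
Let $\cE$ be the Polish space of entire functions with the topology of locally uniform convergence. Fix $k$ and $\Phi$ as in the theorem, and define the Borel map\footnote{By Hurwitz's theorem, the sum of a compactly supported continuous function over \emph{all} of $(\cZ_g)^k$ is continuous in $g\in\cE\setminus\{0\}$, and $T$ is a pointwise limit of such sums.} $T:\cE\to\mathbb{R}$ by
\[
T(g)=\sum_{\alpha\in(\cZ_g)^k_{\neq}}\Phi(\alpha)\,.
\]
We must show that $\E[T(F_n)]\to\E[T(G)]$. We will verify the hypotheses of the following textbook statement.

\begin{fact}[{\cite[Theorems~2.7 and~3.5]{Billingsley}}]\label{fact:mapping}
Let $U_n\to U$ in distribution in a metric space, and let $T$ be a real Borel function that is almost surely continuous at $U$. If $\sup_n\E[T(U_n)^2]<\infty$, then $T(U)$ is integrable and $\E[T(U_n)]\to\E[T(U)]$.
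\end{fact}

\subsection{Convergence in distribution}\label{sec:dist}

\begin{lemma}\label{lem:clt}
As $n\to\infty$, $F_n$ converges to $G$ in distribution in $\cE$.
\end{lemma}
\noindent
We start with a growth bound, which will serve both for tightness and for Jensen's formula.

\begin{claim}\label{claim:growth}
For each $n\ge1$ there is a random variable $W_n$ with $\E[W_n]\le3$ such that $|F_n(z)|\le W_n e^{2|z|}$ for all $z\in\C$.
\end{claim}
\begin{proof}
By~\eqref{eq:moments} the $\xi_r$ are orthonormal, so for every $j\ge0$
\[
\E\big[|F_n^{(j)}(0)|^2\big]=\frac1n\sum_{r=j}^n\Big(\frac{r!}{(r-j)!\,n^j}\Big)^2\le\frac{n+1}{n}\le2\,.
\]
Hence $W_n=\sum_{j\ge0}2^{-j}|F_n^{(j)}(0)|$ has mean at most $2\sqrt2$. Now insert the bound $|F_n^{(j)}(0)|\le2^jW_n$ into the Taylor series of $F_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
The set $\{g\in\cE:|g(z)|\le Me^{2|z|}\text{ for all }z\}$ is compact by Montel's theorem, and by Claim~\ref{claim:growth} it contains $F_n$ with probability at least $1-3/M$. So $(F_n)$ is tight, and only the finite-dimensional distributions remain to be checked.

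For fixed $z$ we have $(1+z/n)^r=e^{zr/n}+O(1/n)$ uniformly in $0\le r\le n+1$. Riemann sums therefore give
\[
\E\big[F_n(z)\overline{F_n(w)}\big]=\frac1n\sum_{r=0}^n\Big(1+\frac zn\Big)^r\Big(1+\frac{\overline w}n\Big)^r\longrightarrow K(z,w)\,.
\]
Next, $q_n=\zeta_0^2(1+z/n)(1+w/n)$ tends to $\zeta_0^2\ne1$ and $q_n^{n+1}$ stays bounded, so
\[
\E\big[F_n(z)F_n(w)\big]=\frac{\E[\xi_0^2]}{n}\cdot\frac{1-q_n^{n+1}}{1-q_n}\longrightarrow0\,.
\]
These limits agree with~\eqref{eq:kernel}. Finally, for fixed $z_1,\dots,z_d$ we can write
\[
\big(F_n(z_1),\dots,F_n(z_d)\big)=\frac1{\sqrt n}\sum_{r=0}^n\xi_rv_{n,r}\,,
\]
where the deterministic vectors $v_{n,r}\in\C^d$ have norm at most some constant $C$. Lindeberg's condition holds because $\E\big[|\xi_0|^2\mathbf 1_{\{C|\xi_0|>\eps\sqrt n\}}\big]\to0$ for every $\eps>0$. By the central limit theorem in $\mathbb{R}^{2d}$ \cite[Proposition~2.27]{vdV}, this vector converges in distribution to $(G(z_1),\dots,G(z_d))$.
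\end{proof}

\noindent
The next fact is a case of \cite[Lemma~2.4.1]{HKPV}, and we recall the standard argument.

\begin{fact}\label{fact:simple}
With probability one, $G\not\equiv0$ and every zero of $G$ is simple.
\end{fact}
\begin{proof}
Put $h(z)=K(z,0)$ and $H=G-G(0)h$. By~\eqref{eq:kernel} and $K(0,0)=1$, the Gaussian process $H$ is independent of $G(0)$. Each $G(z)$ has a density, so almost surely $G\not\equiv0$ and $G$ vanishes at none of the countably many zeros of $h$. A multiple zero anywhere else makes $-G(0)$ a critical value of $H/h$. Given $H$, there are only countably many critical values, so this has probability zero.
\end{proof}

\begin{claim}\label{claim:continuity}
With probability one, $T$ is continuous at $G$.
\end{claim}
\begin{proof}
Suppose that $g_n\to g$ in $\cE$, where $g\not\equiv0$ has only simple zeros. Choose an open disk $D$ such that $\operatorname{supp}\Phi\subset D^k$ and $g$ has no zero on $\partial D$. By Hurwitz's theorem, for large $n$ the zeros of $g_n$ in $D$ are simple, and they can be matched with those of $g$ so that each converges to its partner. Hence $T(g_n)\to T(g)$. By Fact~\ref{fact:simple}, this applies to $g=G$ almost surely.
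\end{proof}

\subsection{Uniform integrability}
Let $N_n(R)$ be the number of points of $\cZ_{F_n}$ in $\{|z|\le R\}$, counted with multiplicity. Note that $N_n(R)\le n$ always.

\begin{lemma}\label{lem:tail}
There are $A,c>0$, depending only on $\theta$ and the law of $\xi_0$, such that for all integers $n,m\ge1$
\[
\P\big(N_n(m)>Am\big)\le4e^{-cm}\,.
\]
\end{lemma}
\noindent
The proof rests on the following counting argument. For a complex random variable $X$ with an independent copy $X'$, write
\[
p(X)=\P\big(2<|X-X'|<4\big)\,.
\]

\begin{claim}\label{claim:lacunary}
Let $X_0,\dots,X_{m-1}$ be independent copies of $X$, let $Y$ be independent of them, and let $b\in\C$ satisfy $|b|\ge3$. Then $S=Y+\sum_{j=0}^{m-1}b^jX_j$ satisfies
\[
\P\big(|S|\le1\big)\le\big(1-p(X)/2\big)^m\,.
\]
\end{claim}
\begin{proof}
Take $2m$ independent copies $X_{j,0},X_{j,1}$ $(0\le j<m)$ of $X$, independent of $Y$. For each $\sigma\in\{0,1\}^m$, the sum $S_\sigma=Y+\sum_jb^jX_{j,\sigma_j}$ has the law of $S$. Let
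\[
J=\{j:2<|X_{j,0}-X_{j,1}|<4\}\,.
\]
If $\sigma\ne\tau$ agree outside $J$, and $j$ is the largest index at which they differ, then
\[
|S_\sigma-S_\tau|>2|b|^j-4\sum_{i=0}^{j-1}|b|^i\ge2|b|^j-2\big(|b|^j-1\big)=2\,.
\]
So for each choice of the coordinates outside $J$, at most one $S_\sigma$ lies in the closed unit disk. Thus $\#\{\sigma:|S_\sigma|\le1\}\le2^{m-|J|}$, and taking expectations gives $2^m\,\P(|S|\le1)\le(2-p(X))^m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
By Lemma~\ref{lem:clt}, $F_\ell(2)$ converges in distribution to the non-degenerate complex Gaussian $G(2)$. The annulus $\{2<|z|<4\}$ is open, so $\liminf_{\ell}p(F_\ell(2))\ge p(G(2))>0$. We can therefore fix $c\in(0,1)$ and an integer $A\ge40$ such that
\[
p\big(F_\ell(2)\big)\ge2c\qquad\text{for all }\ell\ge A-1\,.
\]
Since $N_n(m)\le n$, we may assume that $n>Am$. Then $\ell=\lfloor n/m\rfloor-1$ satisfies $\ell\ge A-1$ and $m(\ell+1)\le n\le2m\ell$. Put
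\[
x=\frac{2n}{\ell}\in[0,4m]\,,\qquad u=\zeta_0\Big(1+\frac xn\Big)=\zeta_0\Big(1+\frac2\ell\Big)\,,\qquad b=u^{\ell+1}\,.
\]
Bernoulli's inequality gives $|b|\ge3$. Grouping the coefficients into blocks of length $\ell+1$, we get
\[
\sqrt{\frac n\ell}\,F_n(x)=\frac{f_n(u)}{\sqrt\ell}=Y+\sum_{j=0}^{m-1}b^jX_j\,,\qquad X_j=\frac1{\sqrt\ell}\sum_{r=0}^{\ell}\xi_{j(\ell+1)+r}\,u^r\,,
\]
where $Y$ collects the terms of index at least $m(\ell+1)$. The $X_j$ are independent copies of $F_\ell(2)$, and $Y$ is independent of them. Apply Claim~\ref{claim:lacunary} to this sum and Markov's inequality to $W_n$. Outside an event of probability at most $(1-c)^m+3e^{-m}\le4e^{-cm}$, we obtain
\begin{equation}\label{eq:good}
|F_n(x)|\ge(2m)^{-1/2}\ge e^{-m}\qquad\text{and}\qquad W_n\le e^m\,.
\end{equation}

Assume~\eqref{eq:good}. The circle $|z-x|=15m$ lies in $\{|z|\le19m\}$, so $|F_n|\le e^{39m}$ on it by Claim~\ref{claim:growth}. Every zero $\alpha$ with $|\alpha|\le m$ has $|\alpha-x|\le5m$. Jensen's formula centered at $x$ now gives
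\[
N_n(m)\log3\le\sum_{\substack{\alpha\in\cZ_{F_n}\\|\alpha-x|<15m}}\log\frac{15m}{|\alpha-x|}\le\log\frac{\max_{|z-x|=15m}|F_n(z)|}{|F_n(x)|}\le40m\,.
\]
Since $\log3>1$ and $A\ge40$, we conclude that $N_n(m)\le Am$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $R\ge1$ with $\operatorname{supp}\Phi\subset\{|z|\le R\}^k$, so that $|T(F_n)|\le\|\Phi\|_\infty N_n(R)^k$. For every integer $m\ge R$ we have $N_n(R)\le N_n(m)$, and hence $\P(N_n(R)>Am)\le4e^{-cm}$ by Lemma~\ref{lem:tail}. Every moment of $N_n(R)$ is therefore bounded uniformly in $n$, and in particular $\sup_n\E[T(F_n)^2]<\infty$. Lemma~\ref{lem:clt} and Claim~\ref{claim:continuity} supply the other two hypotheses of Fact~\ref{fact:mapping}, which gives the theorem.
\end{proof}

\end{document}
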